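\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{{\mathbb S^2}}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}

\title{A short proof of nonradial bifurcation for Liouville systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the finite mass solutions of the Liouville system
$$-\Delta u_1=2e^{u_1}+\mu e^{u_2},\qquad -\Delta u_2=\mu e^{u_1}+2e^{u_2}\qquad\text{in }\R^2.$$
Battaglia, Gladiali and Grossi proved that, for every $n\ge1$, at least $n-[n/3]$ global branches of nonradial solutions leave the standard bubble at $\mu=-2\frac{n^2+n-2}{n^2+n+2}$. We give a short proof of their theorem, including the expansion, the symmetries, the Rabinowitz alternative and the mass identity. The local branches turn out to be real-analytic.
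\end{abstract}

\section{Introduction}

This note is concerned with the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1=2e^{u_1}+\mu e^{u_2}&\text{in }\R^2,\\
-\Delta u_2=\mu e^{u_1}+2e^{u_2}&\text{in }\R^2,\\
e^{u_1},\,e^{u_2}\in L^1(\R^2),
\end{cases}
\end{equation}
where $\mu\in(-2,2)$. The value $\mu=-1$ gives the $SU(3)$ Toda system, all of whose solutions were found by Jost and Wang \cite{jw}. For cooperative systems of this kind, radial symmetry was established in \cite{ck,csw}.

For every $\mu$ one has the trivial solution
$$u_1=u_2=U_\mu,\qquad U_\mu(x):=\log\frac{64}{(2+\mu)(8+|x|^2)^2}.$$
Gladiali, Grossi and Wei \cite{ggw} showed that radial solutions bifurcate from it at
$$\mu_n:=-2\,\frac{n^2+n-2}{n^2+n+2},\qquad n\ge1.$$
Nonradial branches through the same points were then obtained by Battaglia, Gladiali and Grossi \cite{bgg}, who imposed even symmetries on the sum of the components and odd ones on their difference. Gladiali, Grossi and Troestler \cite{ggt} used this idea for critical systems in higher dimensions. Our aim is to simplify the proof of the main theorem of \cite{bgg}.

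To state it, fix integers $1\le m\le n$, write $x=re^{i\theta}$ and set
$$Y(x):=P_n^m\left(\frac{8-r^2}{8+r^2}\right)\cos(m\theta),\qquad
P_n^m(z):=\frac{(-1)^m}{2^nn!}(1-z^2)^{\frac m2}\frac{d^{n+m}}{dz^{n+m}}(z^2-1)^n.$$
Let $X_1$ and $X_2$ be the Banach spaces, with the supremum norm, of the continuous functions $f$ on $\R^2\cup\{\infty\}$ which satisfy, respectively,
\begin{equation}\label{sym}
\begin{aligned}
X_1:&\quad f(\tfrac8r,\theta)=f(r,\theta),&
f(r,\theta+\tfrac\pi m)&=f(r,\tfrac\pi m-\theta)=f(r,\theta);\\
X_2:&\quad f(\tfrac8r,\theta)=(-1)^{n+m}f(r,\theta),\quad&
f(r,\theta+\tfrac\pi m)&=f(r,\tfrac\pi m-\theta)=-f(r,\theta).
\end{aligned}
\end{equation}
We look for solutions of the form
\begin{equation}\label{ab}
u_1=U_\mu+a+b,\qquad u_2=U_\mu+a-b,\qquad (a,b)\in X:=X_1\times X_2.
\end{equation}
Let $\mathcal S$ be the closure in $(-2,2)\times X$ of the set of triples $(\mu,a,b)$ with $(a,b)\ne(0,0)$ for which \eqref{ab} solves \eqref{sys}.

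\begin{theorem}[cf.\ {\cite[Theorem 1.1]{bgg}}]\label{main}
Let $n,m$ be positive integers with $\frac n3<m\le n$.
\begin{enumerate}
\item[(i)] There are $\e_0>0$ and a bounded real-analytic curve
$$(-\e_0,\e_0)\ni\e\mapsto(\mu_n(\e),Z_{1,\e},Z_{2,\e})\in(-2,2)\times X_1\times X_2,$$
equal to $(\mu_n,0,0)$ at $\e=0$, such that
\begin{equation}\label{exp}
\begin{aligned}
u_{1,\e}&=U_{\mu_n}+\e Y+\e(Z_{1,\e}+Z_{2,\e}),\\
u_{2,\e}&=U_{\mu_n}-\e Y+\e(Z_{1,\e}-Z_{2,\e})
\end{aligned}
\end{equation}
solve \eqref{sys} with $\mu=\mu_n(\e)$. For $\e\neq0$ these solutions are nonradial.

\item[(ii)] The connected component $\mathcal C$ of $(\mu_n,0,0)$ in $\mathcal S$ contains these solutions and satisfies the Rabinowitz alternative: either $\mathcal C$ is not a compact subset of $(-2,2)\times X$, or it contains $(\mu_k,0,0)$ for some $k\ne n$.

\item[(iii)] Every solution in $\mathcal C$, and in particular \eqref{exp} with $\mu=\mu_n(\e)$, satisfies
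\begin{equation}\label{mass}
\int_{\R^2}e^{u_1}=\int_{\R^2}e^{u_2}=\frac{8\pi}{2+\mu}.
\end{equation}
\end{enumerate}
\end{theorem}

The $n-[n/3]$ admissible values of $m$ give branches with linearly independent tangents, and rotations of the plane give further ones. Thus $(\mu_n,U_{\mu_n},U_{\mu_n})$ is a multiple nonradial bifurcation point. In \cite{bgg} the curve is stated to be $C^1$; analyticity is a by-product of our argument.

The proof in \cite{bgg} has three stages. First, the $(2n+4)$-dimensional kernel of the linearization is computed and its generators are tested against the symmetries. The range and the transversality condition are then examined in order to apply the Crandall--Rabinowitz theorem \cite{cr}. Second, the identity $\mu_n'(0)=0$, which \eqref{exp} requires, is derived from a formula for the direction of bifurcation. Third, another operator is introduced, and a jump of its degree is deduced from a change of Morse index. We replace these stages by three observations.
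\begin{itemize}
\item If we write $b=\e w$ and \emph{prescribe the parameter as a function of $w$}, then $(a,w)=(0,Y)$ is a nondegenerate solution at $\e=0$. The implicit function theorem therefore suffices, with no range or transversality condition to check.
\item The equation for $(a,w)$ involves only $\e^2$, so $\mu_n'(0)=0$ needs no computation.
\item The linear part of the equation for $a$ is invertible on $X_1$. Inverting it gives a single fixed point equation, which serves for the local branch and already has the form required by Rabinowitz's theorem \cite{r}. No index has to be computed.
\end{itemize}
All the linear analysis is then contained in Lemma \ref{lin}.

The passage to the sphere, the symmetries \eqref{sym} and the derivation of \eqref{mass} are ideas of \cite{bgg}, and the use of sum and difference goes back to \cite{ggw}. We prove what we need of them and use no result from those papers. The other devices have classical origins. Division by the amplitude comes from the proof in \cite{cr}. Our choice of the parameter adds a rank-one term to the linearization, as in Schmidt's lemma \cite{vt}. The variable $\e^2$ is customary for bifurcations with a $\mathbb Z_2$ symmetry \cite{gs}. As in \cite{bgg}, the abstract global alternative is quoted from the literature.

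Section \ref{s:pre} collects the classical tools and transfers the problem to the sphere. Section \ref{s:sym} uses the symmetries to derive the fixed point equation, and Theorem \ref{main} is proved in Section \ref{s:proof}.

\section{Preliminaries and the problem on the sphere}\label{s:pre}

We identify $\R^2\cup\{\infty\}$ with the unit sphere $\Sp$ by the stereographic map
$$re^{i\theta}\mapsto\left(\sqrt{1-z^2}\cos\theta,\sqrt{1-z^2}\sin\theta,z\right),\qquad z=\frac{8-r^2}{8+r^2}.$$
The round metric becomes $h\,|dx|^2$ with $h=32(8+r^2)^{-2}$. Hence $\Delta=h\,\Delta_\Sp$, and the area element is $h\,dx$.

The eigenvalues of $-\Delta_\Sp$ are $\la_k=k(k+1)$, $k\ge0$, with eigenspaces
$$\cH_k=\operatorname{span}\left\{P_k^l(z)\cos(l\theta),\ P_k^l(z)\sin(l\theta):\ 0\le l\le k\right\}.$$
In particular $\cH_0$ consists of the constants, $\cH_1$ consists of the linear functions, and $Y\in\cH_n$. On the orthogonal complement of $\cH_k$ in $L^2(\Sp)$, the operator $-\Delta_\Sp-\la_k$ has an inverse. This inverse commutes with the isometries of $\Sp$ and is bounded into $W^{2,2}(\Sp)$, which embeds compactly in $C(\Sp)$.

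The only result of bifurcation theory that we use is the following.

\begin{theorem}[Rabinowitz {\cite[Theorem 1.3]{r}}]\label{rab}
Let $E$ be a real Banach space and $L:E\to E$ a compact linear operator. Let $H:\R\times E\to E$ be continuous and compact, with $H(\la,v)=o(\|v\|)$ as $v\to0$, uniformly for bounded $\la$. Let $\Sigma$ be the closure in $(0,\infty)\times E$ of the set of solutions of
$$v=\la Lv+H(\la,v),\qquad \la>0,\quad v\ne0.$$
Suppose that $\la_*>0$ and that $1/\la_*$ is an eigenvalue of $L$ of odd algebraic multiplicity. Then $(\la_*,0)\in\Sigma$, and its component in $\Sigma$ either is not compact or contains a point $(\la^*,0)$ such that $\la^*\ne\la_*$ and $1/\la^*$ is an eigenvalue of $L$.
\end{theorem}

In \cite{r} the parameter ranges over $\R$. The version for $\la>0$ follows, because the solution set is locally compact, and in a locally compact metric space a compact component of an open subset is a component of the whole space.

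We replace $\mu$ by the parameter
\begin{equation}\label{lambda}
\la=2\,\frac{2-\mu}{2+\mu},\qquad\text{that is,}\qquad(2+\la)(2+\mu)=8.
\end{equation}
This change maps $(-2,2)$ homeomorphically onto $(0,\infty)$ and sends $\mu_k$ to $\la_k$.

\begin{proposition}\label{sphere}
Let $\mu\in(-2,2)$ and $(a,b)\in X$. The pair \eqref{ab} solves \eqref{sys} if and only if
\begin{equation}\label{sph}
-\Delta_\Sp a=2(e^a\cosh b-1),\qquad-\Delta_\Sp b=\la e^a\sinh b\qquad\text{in }\Sp.
\end{equation}
In that case \eqref{mass} holds.
\end{proposition}

\begin{proof}
Continuous distributional solutions of either system are smooth, by elliptic regularity. Since $-\Delta U_\mu=(2+\mu)e^{U_\mu}=2h$, the half sum and the half difference of the equations in \eqref{sys} are
$$2h-\Delta a=2h\,e^a\cosh b,\qquad-\Delta b=\la h\,e^a\sinh b.$$
This is \eqref{sph} away from the point $\infty$, which is a removable singularity because $a$, $b$ and the right-hand sides of \eqref{sph} are bounded. Integration of \eqref{sph} gives $\int_\Sp e^a\cosh b=4\pi$ and $\int_\Sp e^a\sinh b=0$. Therefore
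$$\int_{\R^2}e^{U_\mu+a\pm b}=\frac2{2+\mu}\int_\Sp e^{a\pm b}=\frac{8\pi}{2+\mu},$$
which proves both \eqref{mass} and the integrability required in \eqref{sys}.
\end{proof}

\section{The symmetries and the linear problem}\label{s:sym}

On the sphere, the transformations in \eqref{sym} are the isometries
$$\sigma:z\mapsto-z,\qquad\rho:\theta\mapsto\theta+\frac\pi m,\qquad\tau:\theta\mapsto\frac\pi m-\theta.$$
Since $\sigma\rho^m$ is the antipodal map, the functions in $X_1$ are even, hence orthogonal to $\cH_1$. The functions in $X_2$ change sign under $\rho$, hence are orthogonal to $\cH_0$. By the facts recalled in Section \ref{s:pre}, we obtain compact operators
$$A:=(-\Delta_\Sp-2)^{-1}:X_1\to X_1,\qquad B:=(-\Delta_\Sp)^{-1}:X_2\to X_2.$$
For $(a,b)\in X$ we have $e^a\cosh b\in X_1$ and $e^a\sinh b\in X_2$, because $\cosh$ is even and $\sinh$ is odd. So, in $X$, system \eqref{sph} is equivalent to
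\begin{equation}\label{fix}
a=2A(e^a\cosh b-1-a),\qquad b=\la B(e^a\sinh b).
\end{equation}
Note also that $Y\in X_2$, since $P_n^m(-z)=(-1)^{n+m}P_n^m(z)$, and that $\la_nBY=Y$.

\begin{lemma}\label{lin}
Let $\frac n3<m\le n$. If $\beta\in X_2$ and $c\in\R$ satisfy $\beta-\la_nB\beta=cY$, then $c=0$ and $\beta\in\R Y$.
\end{lemma}

\begin{proof}
As $B$ is symmetric in $L^2(\Sp)$,
$$c\int_\Sp Y^2=\int_\Sp\beta\,(Y-\la_nBY)=0.$$
So $c=0$ and $\beta\in\cH_n$. Since $\beta\circ\rho=-\beta$, a frequency $l$ can occur in the Fourier expansion of $\beta$ in $\theta$ only if $e^{il\pi/m}=-1$, that is, only if $l$ is an odd multiple of $m$. In $\cH_n$ we have $|l|\le n<3m$, so $|l|=m$. Finally, $\beta$ is invariant under $\tau\rho:\theta\mapsto-\theta$, which excludes $P_n^m(z)\sin(m\theta)$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{main}]
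Part (iii) is contained in Proposition \ref{sphere}. It remains to prove (i) and (ii).

\medskip\noindent\textbf{Step 1: the local branch.}
For $t\in\R$ and $w\in X_2$ put
$$\ell(w):=\frac{\int_\Sp wY}{\int_\Sp Y^2},\qquad
C(t,w):=\sum_{k\ge0}\frac{t^kw^{2k}}{(2k)!}\in X_1,\qquad
S(t,w):=\sum_{k\ge0}\frac{t^kw^{2k+1}}{(2k+1)!}\in X_2,$$
so that $\cosh(\e w)=C(\e^2,w)$ and $\sinh(\e w)=\e S(\e^2,w)$. We seek solutions of \eqref{fix} with
\begin{equation}\label{ansatz}
b=\e w,\qquad\la=\la_n\ell(w).
\end{equation}
It is enough to solve $F(\e^2,a,w)=0$, where $F:\R\times X\to X$ is defined by
$$F(t,a,w):=\Big(a-2A\big(e^aC(t,w)-1-a\big),\ \ w-\la_n\ell(w)\,B\big(e^aS(t,w)\big)\Big).$$
All the power series involved converge in the supremum norm, uniformly on bounded sets, so $F$ is real-analytic.

From $\ell(Y)=1$ and $\la_nBY=Y$ we get $F(0,0,Y)=0$ and
$$\partial_{(a,w)}F(0,0,Y)(\alpha,\beta)=\big(\alpha,\ \ \beta-\la_nB\beta-\ell(\beta)Y-\la_nB(\alpha Y)\big).$$
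If the right-hand side vanishes, then $\alpha=0$, and Lemma \ref{lin} gives $\ell(\beta)=0$ and $\beta\in\R Y$, whence $\beta=0$. The derivative is thus an injective compact perturbation of the identity, so it is invertible. The analytic implicit function theorem (see \cite[\S15]{d}) provides, for small $|t|$, an analytic curve $(a(t),w(t))\in X$ with
$$F(t,a(t),w(t))=0,\qquad a(0)=0,\qquad w(0)=Y.$$

For small $|t|$ the number $\la(t):=\la_n\ell(w(t))$ is positive. Let $\mu_n(\e)\in(-2,2)$ correspond to $\la(\e^2)$ under \eqref{lambda}, so that $\mu_n(0)=\mu_n$. By Proposition \ref{sphere}, the functions
$$u_{1,\e}=U_{\mu_n(\e)}+a(\e^2)+\e w(\e^2),\qquad u_{2,\e}=U_{\mu_n(\e)}+a(\e^2)-\e w(\e^2)$$
solve \eqref{sys} with $\mu=\mu_n(\e)$. By \eqref{lambda} and the definition of $U_\mu$, they have the form \eqref{exp} with
$$Z_{1,\e}:=\frac1\e\left(a(\e^2)+\log\frac{2+\la(\e^2)}{2+\la_n}\right)\in X_1,\qquad Z_{2,\e}:=w(\e^2)-Y\in X_2.$$
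Both $Z_{2,\e}$ and the expression in parentheses are analytic functions of $\e^2$ vanishing at $0$. Hence $Z_{1,\e}$ and $Z_{2,\e}$ are analytic in $\e$, vanish at $\e=0$, and are bounded on a small interval $(-\e_0,\e_0)$.

Moreover $w(\e^2)\ne0$, because $\la(\e^2)>0$. So for $\e\ne0$ the rotation $\rho$ exchanges the two distinct functions $u_{1,\e}$ and $u_{2,\e}$, and neither is radial. This proves (i).

\medskip\noindent\textbf{Step 2: the global alternative.}
With $v=(a,b)\in X$, equation \eqref{fix} reads $v=\la Lv+H(\la,v)$, where
$$Lv:=(0,Bb),\qquad H(\la,v):=\big(2A(e^a\cosh b-1-a),\ \la B(e^a\sinh b-b)\big).$$
Both maps are continuous and compact, and $H(\la,v)=O(\|v\|^2)$ as $v\to0$, uniformly for bounded $\la$. The nonzero eigenvalues of $L$ are among the numbers $1/\la_k$, $k\ge1$.

Since $(I-\la_nL)(a,b)=(a,b-\la_nBb)$, Lemma \ref{lin} says that the kernel of $I-\la_nL$ is spanned by $(0,Y)$ and that $(0,Y)$ is not in its range. In other words, the eigenvalue $1/\la_n$ is algebraically simple, and Theorem \ref{rab} applies with $\la_*=\la_n$. By Proposition \ref{sphere}, the change of parameter \eqref{lambda} identifies $\Sigma$ with $\mathcal S$, so $\mathcal C$ satisfies the stated alternative.

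Finally, the curve $\e\mapsto(\mu_n(\e),a(\e^2),\e w(\e^2))$ is continuous, lies in $\mathcal S$ and passes through $(\mu_n,0,0)$. It is therefore contained in $\mathcal C$. This proves (ii).
\end{proof}

We close with a complement to (ii), which was not needed above.

\begin{remark}
Every nontrivial solution in $\mathcal C$ is nonradial. Moreover, if $\mathcal C$ is not compact, then along $\mathcal C$ either $\|a\|_\infty+\|b\|_\infty$ is unbounded or $\inf\mu=-2$.

To see this, recall the theorem of Chen and Li \cite{cl}: every solution of $-\Delta u=e^u$ in $\R^2$ with $e^u\in L^1(\R^2)$ has the form
$$u=\log\frac{64\delta}{(8\delta+|x-y|^2)^2},\qquad\delta>0,\quad y\in\R^2.$$
If $(a,0)\in X$ solves \eqref{sph}, this applies to $u=\log(2h)+a$. Invariance under $\rho$ forces $y=0$. Invariance of $a$ under $\sigma$ then gives $-\log\delta=a(0)=a(\infty)=\log\delta$, so $\delta=1$ and $a=0$. Hence a nontrivial solution has $b\neq0$, and it is nonradial as in Step 1.

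When $b\ne0$, the second equation in \eqref{fix} and the bound $|\sinh s|\le|s|e^{|s|}$ give
$$1\le\la\,\|B\|\,e^{\|a\|_\infty+\|b\|_\infty},$$
and this inequality extends to $\mathcal S$ by continuity. So if $(\la,a,b)$ is bounded along $\mathcal C$, then $\la$ stays in a compact subset of $(0,\infty)$, and $\mathcal C$ is compact by \eqref{fix} and the compactness of $A$ and $B$. Since $\la\to\infty$ corresponds to $\mu\to-2$, the claim follows.
\end{remark}

\end{document}
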